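\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\crk}{Crk}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddt}{\textup{\texttt{DDT}}}
\newcommand{\bct}{\textup{\texttt{BCT}}}

\begin{document}
\title{On the Boomerang Uniformity of\\ Permutations of Large Carlitz Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many differentially 4-uniform S-boxes are built by changing the inverse function of $\F_{2^n}$ on a large set, but the boomerang uniformity of modified inverse functions has been determined only for changes at a few points. In this paper, we treat permutations of unbounded Carlitz rank. We prove that every permutation $x^{-1}+f(x)$ with $f$ Boolean has boomerang uniformity at most 12. For even $n$, we construct $2^{(1+o(1))2^{n-5}}$ CCZ-inequivalent differentially 4-uniform permutations of degree $n-1$ whose boomerang uniformity is at most 8 if $n\equiv2\pmod 4$, and at most 10 if $4\mid n$. To our knowledge, this is the first doubly exponential family of bounded boomerang uniformity in characteristic two. We also show that boomerang uniformity six occurs at exponentially large Carlitz rank. Finally, we determine the typical values: if $0<\theta<1$ and $2/(1-\theta)$ is not an integer, almost all Carlitz forms of length $2^{\theta n}$ have differential uniformity $2j+2$ and boomerang uniformity $4j+2$, where $j=\lfloor 2/(1-\theta)\rfloor$.
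\end{abstract}

\section{Introduction}

The resistance of a block cipher to statistical attacks depends to a large extent on its S-boxes. For the boomerang attack of Wagner \cite{Wag99}, the contribution of an S-box is recorded in the Boomerang Connectivity Table (BCT) of Cid et al.\ \cite{CHP18}. Boura and Canteaut \cite{BC18} named its largest nontrivial entry the boomerang uniformity. They showed that the inverse function on $\F_{2^n}$ has boomerang uniformity 4 when $n\equiv2\pmod4$, and 6 when $4\mid n$. Several quadratic permutations also reach 4 when $n\equiv 2\pmod 4$ \cite{BC18,LQSL19,MTX20}. When $4\mid n$, no permutation is known to do better than 6.

A large supply of S-boxes of high degree comes from changing the inverse function on a subset. The switching method \cite{QTTL13,TCT15,QTLG16} gives doubly exponentially many differentially 4-uniform permutations, and changes on a subfield give further families \cite{ZHS14,PT17}. Much less is known about their boomerang uniformity. Li et al.\ \cite{LQSL19} computed it when two values are swapped, and Calderini and Villa \cite{CV20} treated some other small changes. Calderini \cite{Cal19} gave upper bounds for subfield modifications of the Gold function. As far as we know, the families proved to have bounded boomerang uniformity contain at most $2^{n^{O(1)}}$ members.

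Jeong, Koo and Kwon \cite{JKK20} observed that the Carlitz rank is the natural measure of the size of such a change. They studied rank three in detail, and gave a criterion for boomerang uniformity six in that rank. They left open the ranks $\geq4$, and noted that their method does not reach large exceptional sets.

In this paper, we address both questions. Writing $q=2^n$, our results are as follows.
\begin{enumerate}[(1)]
\item All $2^{q/2}$ switchings of the inverse function have boomerang uniformity at most 12. For even $n$, an explicit set of $2^{(1+o(1))q/32}$ of them has differential uniformity 4 and boomerang uniformity at most 8 or 10, according as $n\equiv2$ or $0\pmod 4$. Most of these have Carlitz rank proportional to $q$ (Theorem \ref{swthm} and Corollary \ref{swcor}).
\item Any permutation of boomerang uniformity at most 6 on a subfield of index prime to 6 extends, by the inverse function, to such a permutation of $\F_q$. This gives examples of Carlitz rank at least $q^{1/5}$ when $5\mid n$ (Theorem \ref{subthm}).
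\item For a random Carlitz form of length $m$, both uniformities are concentrated on a single value, which changes only at $m=q^{1/3},q^{1/2},q^{3/5},q^{2/3},\ldots$ (Theorem \ref{randthm}).
\end{enumerate}
We do not settle the existence of boomerang 4-uniform permutations for $4\mid n$, and our doubly exponential family does not reach the bound 6.

Section 2 fixes the notation. Section 3 relates Carlitz forms to the earlier constructions, and Section 4 sets up the counting tool used in all the proofs. Sections 5, 6 and 7 contain the three results above, and Section 8 concludes the paper.

\section{Preliminaries}

For a permutation $F$ of $\F_q$ and nonzero $a,b\in\F_q$, put
\begin{align*}
\ddt_F(a,b)&=\#\{x: F(x)+F(x+a)=b\},\\
\bct_F(a,b)&=\#\{x: F^{-1}(F(x)+b)+F^{-1}(F(x+a)+b)=a\}.
\end{align*}
We call $(a,b)$ a \emph{cell}. The maxima over all cells are the differential uniformity $\Delta_F$ and the boomerang uniformity $\delta_F$. Both are unchanged by affine equivalence and by passing to $F^{-1}$ \cite{BC18}. Two functions are CCZ-equivalent if an affine permutation of $\F_q^2$ maps one graph onto the other.

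We write $I(x)=x^{q-2}$ and $\PP=\F_q\cup\{\infty\}$. Two distinct M\"obius maps of $\PP$ agree in at most two points. Let $\tr$ be the absolute trace. For $t\ne0$, the polynomial $z^2+tz+c$ has a root in $\F_q$ if and only if $\tr(c/t^2)=0$. We denote by $\omega$ a primitive cube root of unity. For even $n$ one has $\tr(1)=0$ and $\tr(\omega)=\tr(\omega^2)\equiv n/2\pmod 2$.

We use the Weil bound in the following form \cite{MM91}. For distinct $c_1,\ldots,c_k\in\F_q$,
\begin{equation}\label{weil}
\Big|\sum_{x\ne c_1,\ldots,c_k}(-1)^{\tr\left(\frac1{x+c_1}+\cdots+\frac1{x+c_k}\right)}\Big|\le(2k-2)\sqrt q+1 .
\end{equation}

A \emph{Carlitz form of length $m$} is a permutation
\begin{equation}\label{car}
F(x)=(\cdots((a_0x+a_1)^{q-2}+a_2)^{q-2}\cdots+a_m)^{q-2}+a_{m+1},\qquad a_0\neq0 .
\end{equation}
Every permutation of $\F_q$ can be written in this way, and the least possible $m$ is its Carlitz rank $\crk(F)$ \cite{ACMT09}.

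\section{Carlitz Form and Earlier Modifications of the Inverse Function}

\subsection{Carlitz Form as a Product of Transpositions}

Extend every permutation of $\F_q$ to $\PP$ by fixing $\infty$. For the form \eqref{car}, define M\"obius maps $R_0(x)=a_0x+a_1$ and $R_k=1/R_{k-1}+a_{k+1}$, and let $p_k=R_k^{-1}(\infty)$ be their poles. The next lemma is a projective version of the description in \cite{CMT08,ACMT09}.

\begin{lemma}\label{walk}
One has $F=R_m\circ(p_{m-1}\ p_m)\circ\cdots\circ(p_0\ p_1)$. For fixed $a_0$, the map $(a_1,\ldots,a_m)\mapsto(p_0,\ldots,p_m)$ is a bijection from $\F_q^m$ onto the sequences in $\PP$ with $p_0=\infty$ and $p_k\ne p_{k-1}$ for all $k$.
\end{lemma}
\begin{proof}
On $\PP$, the map $I$ is the transposition $(0\ \infty)$ followed by $x\mapsto1/x$. Since $p_k=R_{k-1}^{-1}(0)$, one has $(0\ \infty)\circ R_{k-1}=R_{k-1}\circ(p_{k-1}\ p_k)$, and the formula follows by induction. Next, $S=R_{k-1}+a_k$ depends only on $a_0,\ldots,a_{k-1}$ and has the pole $p_{k-1}$. Thus $p_k=S^{-1}(a_k)$ runs through $\PP\setminus\{p_{k-1}\}$ as $a_k$ runs through $\F_q$.
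\end{proof}

\begin{definition}
A point $x\in\F_q$ is \emph{exceptional} for $F$ if $xF(x)\neq1$. In particular, $0$ is always exceptional.
\end{definition}

\begin{corollary}\label{rank}
If $F$ has $k$ exceptional points, then $\crk(F)\ge\min(k,\,q-k-2)$.
\end{corollary}
\begin{proof}
Let $m=\crk(F)$. By Lemma \ref{walk}, $F$ agrees with $R_m$ outside at most $m$ points of $\F_q$. If $R_m(x)=1/x$, then $m\geq k$. Otherwise $R_m$ agrees with $1/x$ in at most two points, so $q-k-m\le2$.
\end{proof}

\subsection{Large Modifications in Previous Works}

\noindent{\bf Switching.} Let $U\subset\F_q$ satisfy $U+1=U$, and let $h$ be its indicator function. Then $\pi(x)=x+h(x)$ is an involution, and we put
$$F_U=I\circ\pi .$$
The compositional inverse of $F_U$ is $I(x)+h(I(x))$. Conversely, if $f$ is Boolean and $I+f$ is a permutation, then $f\circ I$ is invariant under $x\mapsto x+1$, so $I+f=F_U^{-1}$ for some $U$. Hence the switching constructions of \cite{QTTL13,TCT15,QTLG16} are all of the form $F_U$ or $F_U^{-1}$.

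\medskip
\noindent{\bf Subfields.} In \cite{ZHS14,PT17}, the inverse function is replaced on a subfield by a permutation of that subfield which is affine equivalent to it.

\section{Counting Solutions by Blocks}

Fix a permutation $F$ and a cell $(a,b)$. The maps
$$\tau(x)=x+a,\qquad \sigma(x)=F^{-1}(F(x)+b)$$
are involutions of $\F_q$ without fixed points.

\begin{definition}
An orbit of the group $\langle\tau,\sigma\rangle$ is a \emph{pair} if it has two elements, and a \emph{quadruple} if it has four. Pairs and quadruples are the \emph{blocks} of the cell.
\end{definition}

Every orbit is a cycle whose steps are alternately $\tau$ and $\sigma$. The $\ddt$ counts the $x$ with $\tau x=\sigma x$, and the $\bct$ counts the $x$ with $\tau\sigma x=\sigma\tau x$. Therefore
\begin{equation}\label{count}
\ddt_F(a,b)=2\,\#\{\text{pairs}\},\qquad \bct_F(a,b)=2\,\#\{\text{pairs}\}+4\,\#\{\text{quadruples}\}.
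\end{equation}
This restates the formulas of \cite[Prop.~3]{BC18} and \cite[Theorem~2.3]{LQSL19}. Its advantage is that each point belongs to at most one block.

Let $\rho(x)=1/F(x)$. This is a permutation of $\PP$ with $\rho(\infty)=0$, and the points of $\F_q$ that it moves are the exceptional points. One has $\sigma=\rho^{-1}\iota\rho$, where $\iota(y)=y/(by+1)$. Put $s=ab$ and $g=\iota\tau$. As matrices of determinant one,
\begin{equation}\label{gmat}
g=\begin{pmatrix}1&a\\ b&s+1\end{pmatrix},\qquad
g^2=sg+1=\begin{pmatrix}s+1&sa\\ sb&s^2+s+1\end{pmatrix}.
\end{equation}
Since its trace $s$ is nonzero, $g$ has odd order at least 3.

\begin{lemma}\label{blocks}\hfill
\begin{enumerate}[$(a)$]
\item A block without exceptional points is the pair of roots of $x^2+ax+a/b$. Conversely, if these roots lie in $\F_q$ and are not exceptional, they form a pair.
\item Suppose a block contains exactly one exceptional point $u$, and let $v=F(u)$. Then $s(av+bu)=E(s)$, where $E(X)=X^2+(uv+1)X$ for a pair and $E(X)=X^2+(uv+1)(X+1)$ for a quadruple.
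\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ On such a block $\sigma$ acts as $\iota$, so its points are fixed by $g^2\ne1$. The two roots of $x^2+ax+a/b$ are the fixed points of $g$, hence all the fixed points of $g^2$. They are exchanged by both $\tau$ and $\iota$.

$(b)$ Going around the block from $u$, starting with $\tau$, gives $g(u)=\rho(u)$ for a pair and $g^2(u)=\rho(u)$ for a quadruple. Now use $\rho(u)=1/v$ and \eqref{gmat}.
\end{proof}

\section{Boomerang Uniformity of $F_U$}

For even $n$, define
$$W=\Big\{u\in\F_q\setminus\F_4 :\ \tr\big(\tfrac1u\big)=\tr\big(\tfrac1{u+1}\big)=1,\ \ \tr\big(\tfrac1{u+\omega}\big)=\tr\big(\tfrac1{u+\omega^2}\big)=1+\tr(\omega)\Big\}.$$
Note that $W+1=W$.

\begin{theorem}\label{swthm}
Let $U\subset\F_q$ with $U+1=U$.
\begin{enumerate}[$(1)$]
\item For every $n$ and every $U$, one has $\Delta_{F_U}\le6$ and $\delta_{F_U}\le12$.
\item If $n$ is even and $U\subset W$, then $\Delta_{F_U}=4$. Moreover, $\delta_{F_U}\le8$ when $n\equiv2\pmod4$, and $\delta_{F_U}\le10$ when $4\mid n$.
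\end{enumerate}
\end{theorem}

\begin{corollary}\label{swcor}
For large even $n$, there are at least $2^{q/32-O(\sqrt q)}$ pairwise CCZ-inequivalent permutations of $\F_q$ with differential uniformity $4$, algebraic degree $n-1$, Carlitz rank at least $q/40$, and boomerang uniformity at most $8$ $($if $n\equiv2\pmod 4)$ or $10$ $($if $4\mid n)$.
\end{corollary}

\begin{remark}
The first two conditions defining $W$ are those of Tang, Carlet and Tang \cite{TCT15}, and the statement $\Delta_{F_U}=4$ is due to them. The new statements are the bounds on $\delta_{F_U}$. For $n=8$, part $(1)$ covers $2^{128}$ S-boxes.
\end{remark}

The proofs come at the end of the section. It is convenient to conjugate both involutions by $\pi$. So, in this section only, blocks are orbits of
$$\tilde\tau(z)=\pi\tau\pi(z)=z+a+h(z)+h(z+a),\qquad \tilde\sigma(z)=\pi\sigma\pi(z)=I(I(z)+b).$$
We call $\{z,\tilde\tau z\}$ an \emph{edge}, and $z+\tilde\tau z$ its \emph{difference}. Since $h(\tilde\tau z)=h(z+a)$, the difference equals $a+h(z)+h(\tilde\tau z)$. In particular it is $a$ or $a+1$, and
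\begin{equation}\label{parity}
\text{if two edges have distinct differences, then one of their endpoints lies in } U.
\end{equation}
A pair consists of one edge. A quadruple consists of two edges, which $\tilde\sigma$ exchanges.

\begin{lemma}\label{swblocks}
The blocks of a cell $(a,b)$ satisfy the following.
\begin{enumerate}[$(a)$]
\item A pair not containing $0$ is the set $D_t$ of roots of $z^2+tz+t/b$, for some nonzero $t\in\{a,a+1\}$. If $D_t$ is a block, then $\tr(\frac1{tb})=0$.
\item There is at most one quadruple not containing $0$, which we denote by $R$. If it exists, then $a\ne1$ and $\tr(\frac1{a(a+1)b^2})=0$.
\item Suppose $0$ lies in a block, and let $\{0,t\}$ be its edge. Then the block is of one of three types:
\begin{enumerate}[\rm(i)]
\item a pair, with $tb=1$;
\item a quadruple, with $tb\in\{\omega,\omega^2\}$;
\item a quadruple whose edges have differences $t$ and $t+1$.
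\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ For $z\ne0,t$, the equation $1/z+1/(z+t)=b$ is equivalent to $z^2+tz=t/b$.

$(b)$ Let $\{z_1,z_2\}$ be an edge of such a quadruple, with difference $t$. The other edge consists of the two points $z_i/(1+bz_i)$, so its difference is
$$t'=\frac{t}{1+bt+b^2z_1z_2}.$$
If $t'=t$, then $z_1z_2=t/b$, so $\tilde\sigma z_1=z_2$ and the block is a pair. Hence $\{t,t'\}=\{a,a+1\}$. Thus $a\neq1$, and we may take $t=a$. Then
$$z_1+z_2=a,\qquad z_1z_2=\frac ab+\frac1{(a+1)b^2},$$
which determines the edge, and hence the quadruple. Finally, using $\tr(y)=\tr(y^2)$,
$$0=\tr\Big(\frac{z_1z_2}{a^2}\Big)=\tr\Big(\frac1{a^2b^2}+\frac1{a^2(a+1)b^2}\Big)=\tr\Big(\frac1{a(a+1)b^2}\Big).$$

$(c)$ Since $\tilde\sigma(0)=1/b$, the block is a pair exactly when $tb=1$. Otherwise its second edge is $\{1/b,\ t/(1+bt)\}$, with difference $1/(b(1+bt))$. This difference equals $t$ only if $(bt)^2+bt+1=0$.
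\end{proof}

\begin{lemma}\label{triple}
Let $n$ be even, and let $z_1,z_2,z_3$ be distinct nonzero elements with $\sum z_i=1$ and $\sum 1/z_i=0$. Then no $z_i$ lies in $W$.
\end{lemma}
\begin{proof}
One has $z_2+z_3=z_1+1\ne0$ and $z_2z_3=z_1(z_1+1)$. Hence $0=\tr(\frac{z_1}{z_1+1})=\tr(\frac1{z_1+1})$, so $z_1\notin W$. The same holds for $z_2$ and $z_3$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{swthm} :}

\medskip\noindent
$(1)$ By Lemma \ref{swblocks}, the only possible blocks are $D_a$, $D_{a+1}$, $R$ and one block through $0$. So \eqref{count} gives $\ddt\le 6$ and $\bct\le2+2+4+4=12$.

\medskip\noindent
$(2)$ Note that $0\notin U$. A block of type (iii) cannot occur. Indeed, its three nonzero points satisfy the hypotheses of Lemma \ref{triple}, while by \eqref{parity} one of them lies in $U$.

Next, a block $\{0,t\}$ of type (i) cannot occur together with $D_{t+1}=\{w,w'\}$. Otherwise $t+w+w'=1$ and $1/t+1/w+1/w'=b+b=0$, and \eqref{parity} again contradicts Lemma \ref{triple}. So a cell has at most two pairs, and $\Delta_{F_U}\le4$. The cell $(1,1)$ has the pairs $\{0,1\}$ and $\{\omega,\omega^2\}$, so $\Delta_{F_U}=4$.

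It follows that $\bct\le 4+4=8$ at every cell without a block of type (ii). Now consider a cell with such a block, and write $1/b=\zeta t$ with $\zeta\in\{\omega,\omega^2\}$. We claim that $R$ and $D_{t+1}$ are not both blocks.

Suppose they are. By Lemma \ref{swblocks}-$(a),(b)$,
$$\tr\Big(\frac{\zeta t}{t+1}\Big)=0=\tr\Big(\frac{\zeta^2t}{t+1}\Big).$$
Adding these gives $\tr(\frac1{t+1})=\tr(\frac t{t+1})=0$, so $t\notin U$. Applying \eqref{parity} to the edges $\{0,t\}$ and $D_{t+1}$, we find some $u\in D_{t+1}\cap U$. The equation $u^2+(t+1)u=\zeta t(t+1)$ can be rewritten as
$$\zeta t^2+(u+\zeta)t+u^2+u=0 .$$
Put $y=u+\zeta\ne0$, so that $u^2+u=y^2+y+1$. Since this quadratic has the root $t\in\F_q$,
$$0=\tr\Big(\zeta+\frac\zeta y+\frac\zeta{y^2}\Big)=\tr(\zeta)+\tr\Big(\frac{\zeta+\zeta^2}y\Big)=\tr(\omega)+\tr\Big(\frac1{u+\zeta}\Big).$$
This contradicts $u\in W$, and the claim follows.

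The block through $0$, together with $R$ or $D_{t+1}$, thus contributes at most 8. The only other possible block is $D_t$. It requires $\tr(\zeta)=0$, that is, $4\mid n$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{swcor} :}

\medskip\noindent
Expanding the four trace conditions in additive characters and using \eqref{weil} gives $\#W=q/16+O(\sqrt q)$. There are $2^{\#W/2}$ admissible sets $U\subset W$, and they give distinct permutations. Almost all of them have $\#U=(1+o(1))q/32$, so that $\crk(F_U)\ge q/40$ by Corollary \ref{rank}.

If $F_U$ has degree at most $n-2$, then $\sum_x xF_U(x)=0$. However,
$$\sum_x xF_U(x)=\sum_z(z+h(z))I(z)=1+\sum_{z\in U}\frac1z ,$$
and adding or removing a set $\{u,u+1\}$ changes this sum by $1/(u^2+u)\ne0$. So at least half of the $F_U$ have degree $n-1$, the maximum for a permutation. Finally, a CCZ class contains at most $2^{2n(2n+1)}$ functions. \qed

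\begin{remark}
The inverse function has nonlinearity $2^{n-1}-2^{n/2}$ for even $n$ \cite{LW90}, so $F_U$ has nonlinearity at least $2^{n-1}-2^{n/2}-\#U$. Taking $\#U=2\lfloor\sqrt q/n\rfloor$ still leaves $2^{(1/2-o(1))\sqrt q}$ CCZ classes. Their nonlinearity is at least $2^{n-1}-(1+2/n)2^{n/2}$.
\end{remark}

\section{Boomerang Uniformity of Modifications on a Subfield}

\begin{theorem}\label{subthm}
Let $K$ be a subfield of $\F_q$ such that $[\F_q:K]$ is prime to $6$, and let $f$ be any permutation of $K$. Define $F=f$ on $K$ and $F=I$ outside $K$. Then
$$\Delta_f\le\Delta_F\le\max(4,\Delta_f),\qquad \delta_f\le\delta_F\le\max(6,\delta_f).$$
\end{theorem}

\begin{remark}
The statement on $\Delta_F$ is in the spirit of \cite{ZHS14,PT17,Cal19}. If $f$ is affine equivalent to the inverse function of $K$, the theorem gives $\delta_F\le6$, which applies to the subfield families of \cite{ZHS14,PT17} when the index is prime to $6$. For example, let $n$ be divisible by $4$ and by a prime $p\ge5$, and take $\#K=q^{1/p}$ and $f=I+1$. Then $(\Delta_F,\delta_F)=(4,6)$, as for the AES S-box, while $\crk(F)\ge q^{1/p}$ by Corollary \ref{rank}.
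\end{remark}

All exceptional points of $F$ lie in $K$. Also, by the assumption on the index, a root in $\F_q$ of a nonzero polynomial over $K$ of degree at most 4 lies in $K$.

\begin{lemma}\label{sublemma}
If the blocks of a cell $(a,b)$ contain at least two exceptional points in total, then $a,b\in K$.
\end{lemma}
\begin{proof}
Suppose first that one block contains two exceptional points. It suffices to show that this block lies in $K$, which is clear for a pair. On a quadruple, both $\sum x$ and $\sum F(x)$ vanish. So if it does not lie in $K$, it has exactly two points $z,z'$ outside $K$, and $z+z'$ and $1/z+1/z'$ are nonzero elements of $K$. Then $z$ is quadratic over $K$, which is impossible.

Otherwise there are two blocks with exactly one exceptional point each, say $u$ and $u'$. Put $v=F(u)$, $v'=F(u')$ and $e=uv'+u'v$. By Lemma \ref{blocks}-$(b)$, there are monic quadratics $E,E'\in K[X]$ with
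$$s(av+bu)=E(s),\qquad s(av'+bu')=E'(s).$$
Hence $esa=u'E(s)+uE'(s)$ and $esb=v'E(s)+vE'(s)$. Multiplying these gives
$$\big(u'E(s)+uE'(s)\big)\big(v'E(s)+vE'(s)\big)=e^2s^3 .$$
This is a quartic equation for $s$ over $K$, with leading coefficient $(u+u')(v+v')\ne0$. So $s\in K$. We may assume $(u,v)\ne(0,0)$. Then $a$ is a root of the nonzero polynomial $vX^2+(E(s)/s)X+us\in K[X]$. Therefore $a\in K$ and $b=s/a\in K$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{subthm} :}

\medskip\noindent
Let $a,b\in K$. Then $\tau$ and $\sigma$ preserve $K$. By Lemma \ref{blocks}-$(a)$, a block outside $K$ would consist of the roots of a quadratic over $K$, so there is none. Hence the tables of $F$ and $f$ agree at $(a,b)$.

At any other cell, Lemmas \ref{blocks}-$(a)$ and \ref{sublemma} allow at most one pair without exceptional points and at most one further block. Thus $\ddt\le4$ and $\bct\le6$. \qed

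\section{Differential and Boomerang Uniformity of a Random Carlitz Form}

In this section, $F$ is given by \eqref{car} with $a_0\in\F_q^*$ and $a_1,\ldots,a_{m+1}\in\F_q$ chosen uniformly and independently. Limits are taken as $n\to\infty$, through values of either parity. Implied constants depend only on $j$.

\begin{theorem}\label{randthm}
Fix an integer $j\ge2$, and let $m=m(q)$ satisfy
$$m/q^{1-\frac2j}\to\infty,\qquad m/q^{1-\frac2{j+1}}\to0 .$$
Then, with probability tending to $1$,
$$\crk(F)=(1-o(1))m,\qquad \Delta_F=2j+2,\qquad \delta_F=4j+2 .$$
\end{theorem}

\begin{remark}
Writing $A\ll B$ for $A/B\to0$, the first cases are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
length & $1\ll m\ll q^{1/3}$ & $q^{1/3}\ll m\ll q^{1/2}$ & $q^{1/2}\ll m\ll q^{3/5}$\\ \hline
$(\Delta_F,\delta_F)$ & $(6,10)$ & $(8,14)$ & $(10,18)$\\ \hline
\end{tabular}
\end{center}
\end{remark}

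The hypotheses imply $m\to\infty$ and $m/q\to0$. They can be restated as
\begin{equation}\label{hyp}
q^2(m/q)^j\to\infty,\qquad q^2(m/q)^{j+1}\to0 .
\end{equation}
We prove the upper bounds by a first moment argument and the lower bounds by a second moment argument.

\subsection{Reduction to a Random Conjugate}

By Lemma \ref{walk}, each $p_k$ is uniform in $\PP\setminus\{p_{k-1}\}$, given the earlier poles. So $p_i=p_k$ has probability at most $1/q$ for $i\ne k$. Call a pole \emph{simple} if it occurs only once in the sequence. With probability $1-o(1)$, all but $o(m)$ poles are simple, and so are $p_m,\ldots,p_{m-j-5}$. If $p_k$ and $p_{k-1}$ are simple, the product of transpositions in Lemma \ref{walk} maps $p_k$ to $p_{k-1}$.

When $p_m\ne\infty$, one has $R_m(x)=\lambda/(x+p_m)+\lambda'$. After a translation of the input and an $\F_q$-affine map of the output, we may assume $p_m=0$ and $R_m(x)=1/x$. Then $\rho=1/F$ is the product of the transpositions. The law of the translated sequence of poles is invariant under all permutations of $\F_q^*$.

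It is therefore enough to treat $\rho=\phi\rho_0\phi^{-1}$, where $\phi$ is a uniformly random permutation of $\PP$ fixing $0$ and $\infty$, and $\rho_0$ is a fixed permutation with the following properties.
\begin{enumerate}[(R1)]
\item $\rho_0(\infty)=0$, and $\rho_0$ moves between $(1-o(1))m$ and $m$ points of $\F_q$.
\item Starting from $0$, the map $\rho_0$ needs more than $j+4$ steps to reach $\infty$.
\item There are $M\ge m/4$ pairwise disjoint arcs $x\to\rho_0(x)$, with $x\neq\rho_0(x)$, inside $\F_q^*$.
\end{enumerate}
Our estimates are uniform in $\rho_0$. Note that $\phi$ maps a given list of $l=O(1)$ distinct points of $\F_q^*$ to another such list with probability $(1+o(1))q^{-l}$.

\subsection{Upper Bound}

\begin{prop}\label{upper}
With probability tending to $1$, the blocks of every cell contain at most $j$ exceptional points in total.
\end{prop}
\begin{proof}
If this fails at some cell, then some union of its blocks contains exactly $k$ exceptional points, with $j+1\le k\le j+4$. Let $S$ be the set of these points, and put $V=S\cup\rho(S)$. We describe two graphs on $V$.

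\medskip
\noindent{\bf The arcs.} The arcs $x\to\rho(x)$, $x\in S$, form $c$ paths and $c'$ cycles. Each cycle has at least two arcs, so
$$\#V=k+c,\qquad c+c'\le(k+c)/2\le k .$$
Let $z=\#(V\cap\{0,\infty\})$. The points $0$ and $\infty$ can only be endpoints of paths. By (R2), they lie on different paths, so $z\le c$.

\medskip
\noindent{\bf The relations.} For each $x\in S$, place a \emph{$\tau$-end} at $x$ and an \emph{$\iota$-end} at $\rho(x)$. Now go around each chosen block, and recall that $\sigma=\rho^{-1}\iota\rho$. Each stretch from one exceptional point to the next joins two ends, placed at $v$ and $v'$ say, and gives a relation $w(v)=v'$. Here $w$ is an alternating word in $\tau$ and $\iota$ of length at most 4, whose first and last letters are the types of the two ends. Every end is used exactly once.

So the relations form a graph $\Gamma$ on $V$ with $k$ edges, loops allowed. Exactly $2c$ vertices carry one end, and the others carry one end of each type. Hence $\Gamma$ consists of $c$ paths and some cycles, and the words along a component concatenate to an alternating word. In particular:
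\begin{itemize}
\item a cycle of $\Gamma$ gives $g^r(v)=v$ with $1\le r\le2k$, and $r\le2$ for a loop;
\item a path of $\Gamma$ from $0$ to $\infty$ gives $g^r(0)=\infty$ with $1\le r\le2k$.
\end{itemize}

Call a cell \emph{special} if $g^r=1$ or $g^r(0)=\infty$ for some $1\le r\le2k$. By \eqref{gmat}, $g^r=P_r(s)g+P_{r-1}(s)$, where $P_0=0$, $P_1=1$ and $P_{r+1}=XP_r+P_{r-1}$. The two conditions imply $P_r(s)=0$ and $(s+1)P_r(s)+P_{r-1}(s)=0$, respectively. Both polynomials are monic, so there are $O(q)$ special cells.

\medskip
\noindent{\bf Counting.} A \emph{pattern} consists of the set $\phi^{-1}(S)$, the matching of the ends, and the words. A component of arcs is determined by its length and one point, and $z$ components contain $0$ or $\infty$. So there are $O(m^{c+c'-z})$ patterns with given $k,c,c',z$. For a fixed pattern, any prescribed values of the vertices other than $0$ and $\infty$ occur with probability $O(q^{-(k+c-z)})$.

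Fix also a cell. The values on a component of $\Gamma$ are determined by any one of them. A path has at most $q$ choices, and at most one if it contains $0$ or $\infty$. A cycle has at most two choices, unless $g^r=1$. In that case it has at most $q$ choices, and it uses at least two edges because $g^2\ne1$. There are at most $(k-c)/2$ such cycles.

We can now bound the expected number of pairs (cell, pattern) that occur.
\begin{enumerate}[(i)]
\item \emph{The cell is not special.} Each of the $O(q^2)$ cells admits $O(q^{c-z})$ choices of values. The expectation is $O(q^{2-k}m^{c+c'})=O(q^2(m/q)^k)$.
\item \emph{The cell is special, and $\Gamma$ does not join $0$ to $\infty$.} Each of the $O(q)$ cells admits $O(q^{c-z+(k-c)/2})$ choices. The expectation is $O(q(m/q)^{(k+c)/2})=O(q(m/q)^{k/2})$.
\item \emph{$\Gamma$ joins $0$ to $\infty$.} Then the cell is special and $c\ge z=2$. Each cell admits $O(q^{c-1+(k-c)/2})$ choices. The expectation is $O((m/q)^{(k+c)/2-2})=O((m/q)^{1/2})$, since $k\ge3$.
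\end{enumerate}
As $k\ge j+1$, all three tend to $0$ by \eqref{hyp}.
\end{proof}

\subsection{Lower Bound}

\begin{prop}\label{lower}
With probability tending to $1$, some cell has $j+1$ pairs, and some cell has one pair and $j$ quadruples.
\end{prop}
\begin{proof}
Let $x_i\to y_i=\rho(x_i)$, $1\le i\le M$, be the images under $\phi$ of the arcs in (R3). Fix $r\in\{1,2\}$. Let $\mathcal G$ be the set of cells with $\tr(1/ab)=0$, so that $\#\mathcal G\sim q^2/2$. For these cells, $g$ has two fixed points in $\F_q^*$.

For $d\in\mathcal G$ and a $j$-element set $J\subset\{1,\ldots,M\}$, let $\mathcal E(d,J)$ be the event that the following hold.
\begin{enumerate}[(a)]
\item $g^r(x_i)=y_i$ for all $i\in J$.
\item The points $x_i,\tau x_i,gx_i,\tau gx_i,g^2x_i$ $(i\in J)$ and the two fixed points of $g$ are distinct elements of $\F_q^*$.
\item None of the points in (b) is exceptional, apart from the $x_i$ and $y_i$ with $i\in J$.
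\end{enumerate}
On this event, the fixed points of $g$ form a pair by Lemma \ref{blocks}-$(a)$. In addition, each $i\in J$ gives its own block. This is the pair $\{x_i,\tau x_i\}$ if $r=1$, and the quadruple $\{x_i,\tau x_i,gx_i,\tau gx_i\}$ if $r=2$. So it suffices to show that the number $X$ of events that occur is positive with probability $1-o(1)$.

Since $g$ has odd order at least 3, the M\"obius maps $1,\tau,g,\tau g,g^2$ are distinct. Hence (b) holds for all but $O(q^{j-1})$ choices of $(x_i)_{i\in J}$. Given such a choice and (a), condition (c) holds with probability $1-O(m/q)$. Thus $\Pr\mathcal E(d,J)=(1+o(1))q^{-j}$, and by \eqref{hyp},
$$\mu=\mathbb E X=(1+o(1))\,\#\mathcal G\binom Mjq^{-j}\to\infty .$$

To bound $\mathbb EX^2$ we use only (a). There are $O(M^{2j-l})$ pairs $(J,J')$ with $\#(J\cap J')=l$.

Let $d\ne d'$. By \eqref{gmat}, $g^r$ determines the cell. So the two maps $g^r$ are distinct and agree in at most two points, and each shared arc has at most two possible positions. This gives
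$$\Pr(\mathcal E(d,J)\cap\mathcal E(d',J'))\le(1+o(1))2^lq^{-2j}.$$
These terms contribute at most $(1+o(1))\mu^2$ for $l=0$, and $O(\mu^2/M)$ for $l\ge1$.

For $d=d'$, the probability is $O(q^{-(2j-l)})$, and the contribution is $O(q^2(M/q)^{2j-l})=O(\mu)$. Therefore $\mathbb EX^2=(1+o(1))\mu^2$, and Chebyshev's inequality completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{randthm} :}

\medskip\noindent
The statement on the rank follows from (R1) and Corollary \ref{rank}. By Proposition \ref{upper} and Lemma \ref{blocks}-$(a)$, with probability $1-o(1)$ every cell has at most $j$ blocks that contain an exceptional point, and at most one further pair. So \eqref{count} gives $\Delta_F\le2j+2$ and $\delta_F\le4j+2$. Proposition \ref{lower} gives the reverse inequalities. \qed

\section{Conclusion}

We studied the boomerang uniformity of modifications of the inverse function with no bound on the Carlitz rank. For a random Carlitz form, it grows with the length in steps of four, at explicit thresholds. For structured modifications it need not grow at all. Every switching of the inverse function has boomerang uniformity at most 12. Doubly exponentially many differentially 4-uniform switchings have boomerang uniformity at most 8 or 10, and suitable subfield modifications have boomerang uniformity at most 6.

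It would be interesting to know whether the bound 10 in Corollary \ref{swcor} can be lowered to 8, and whether there are doubly exponentially many permutations of boomerang uniformity six. The existence of a permutation of boomerang uniformity four for $4\mid n$ remains open.

\end{document}
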